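# A short proof of the rank bounds for symmetric fusion categories in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czenky showed that a symmetric fusion category in characteristic $p\ge5$ that is not super-Tannakian has at least $(p-1)/2$ simple objects. We deduce this in a few lines from the uniqueness of a positive eigenvector on a connected graph. The same lemma, with a counting argument, gives her second bound: there are at least $p-1$ simple objects when the Verlinde fiber functor is surjective. Neither proof uses Galois theory.

## 1. Introduction

Throughout, $\mathbf k$ is an algebraically closed field of characteristic $p\ge5$, and $\mathcal C$ is a symmetric fusion category over $\mathbf k$. Its *rank* is the number of isomorphism classes of simple objects. It is *super-Tannakian* if it admits a symmetric tensor functor to the category $\mathrm{sVec}$ of super vector spaces. Tensor functors are $\mathbf k$-linear and exact.

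By Ostrik's theorem [O, Theorem 1.5], there is a symmetric tensor functor
$$F:\mathcal C\to\mathrm{Ver}_p$$
to the Verlinde category. It is called *surjective* if every simple object of $\mathrm{Ver}_p$ is a summand of some $F(X)$. We prove the two main theorems of [Cz].

**Theorem A** ([Cz, Theorem 3.1]). *If $\mathcal C$ is not super-Tannakian, then $\operatorname{rank}\mathcal C\ge (p-1)/2$.*

**Theorem B** ([Cz, Theorem 3.4]). *If $F$ is surjective, then $\operatorname{rank}\mathcal C\ge p-1$.*

Both bounds are sharp. They are attained by the even part $\mathrm{Ver}_p^+$ and by $\mathrm{Ver}_p$, respectively.

### Previous work

The only proofs we know of in the literature are those of [Cz], which take several pages. The proof of Theorem A there has four steps:

1. It identifies $K(\mathrm{Ver}_p^+)\otimes\mathbb Q$ with the real cyclotomic field, using [BEO].
2. It lists the subfields by Galois theory, and expands a basis of Gaussian periods of each subfield in the simple objects.
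3. It controls the signs in these expansions, with a separate argument about subgroups of $\mathbb F_p^\times/\{\pm1\}$.
4. It excludes the intermediate subfields by constructing a cycle of inequalities.

For Theorem B, it classifies the large subalgebras of $K(\mathrm{Ver}_p)\otimes\mathbb Q$ and repeats the sign analysis.

### What is new

The statements are Czenky's, and the proofs are new. Like [Cz], we start from Ostrik's functor.

- We replace all four steps by one elementary fact of linear algebra, Lemma 1. The complete proof of Theorem A, including that lemma, is Section 3.
- For Theorem B we use the same lemma to divide the simple objects into at least $(p-1)/2$ classes, each with at least two members. This also covers a case that the argument in [Cz] appears to omit (see Section 5).

No result of [Cz] is used.

Our two lemmas have known antecedents, and we prove both in full. Lemma 1 is an instance of the uniqueness of the Perron eigenvector. It is close to work of Gannon and Schopieray [GS, Lemma 1.1 and its consequences], who show by Galois conjugation that all Frobenius–Perron dimensions in a fusion ring generated by $x$ lie in $\mathbb Q(\operatorname{FPdim}x)$. Their result could replace Lemma 1 in the proof of Theorem A, although we have not seen this application made. Theorem B needs the statement about ratios given here. Lemma 2 uses the sign-twisted form of the Frobenius twist in a tensor category; see [Co], and compare [O, §3].

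## 2. Standard facts

**Dimensions.** For a fusion category, write $d$ for the Frobenius–Perron dimension. It is the unique ring homomorphism from the Grothendieck ring to $\mathbb R$ that is positive on nonzero objects [EGNO, §3.3]. By uniqueness,
$$d(X^*)=d(X),\qquad d(F(X))=d(X).$$

For Theorem B we also use the categorical dimension $\dim X\in\mathbf k$. It is multiplicative and is preserved by $F$. It is nonzero on simple objects [EGNO, Proposition 4.8.4].

**The Verlinde category** ([O, §3], [EOV, §2.1]). The category $\mathrm{Ver}_p$ is the quotient of $\operatorname{Rep}_{\mathbf k}(\mathbb Z/p)$ by the negligible morphisms. The quotient functor is linear and symmetric monoidal. The simple objects are $L_1=\mathbf 1,L_2,\dots,L_{p-1}$, where $L_r$ is the image of the $r$-dimensional Jordan block. We use three facts.

- The objects $\mathbf 1$ and $\Pi:=L_{p-1}$ span a copy of $\mathrm{sVec}$, in which $\Pi$ is the odd line.
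- For $2\le r\le p-2$, the object $L_3$ is a summand of $L_r\otimes L_r$.
- We have $d(L_r)=\sin(r\pi/p)/\sin(\pi/p)$. In particular, $d(L_3)=1+2\cos(2\pi/p)$, an algebraic number of degree $(p-1)/2$.

## 3. Proof of Theorem A

**Lemma 1.** *Let $Y$ be an object of a symmetric fusion category. Let $S,T$ be simple objects such that $T$ is a summand of $Y\otimes S$. Then $d(T)/d(S)\in\mathbb Q(d(Y))$.*

*Proof.* Replacing $Y$ by $Y\oplus Y^*$, we may assume that $Y$ is self-dual. The multiplicities $a_{UV}=[Y\otimes U:V]$, for simple $U,V$, are then symmetric in $U$ and $V$. Join $U$ and $V$ by an edge when $a_{UV}>0$, and let $\Gamma$ be the connected component containing $S$ and $T$. The linear system
$$\sum_{V\in\Gamma}a_{UV}\,x_V=d(Y)\,x_U\qquad(U\in\Gamma)$$
has the positive solution $x_U=d(U)$. Its coefficients lie in $\mathbb Q(d(Y))$, so it also has a nonzero solution $x$ with entries in that field.

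Put $t=\min_{U\in\Gamma} x_U/d(U)$. Then $x-td$ is a nonnegative solution that vanishes at some vertex. The equation at that vertex forces it to vanish at every neighbour, and hence on all of $\Gamma$. So $x=td$, and $d(T)/d(S)=x_T/x_S\in\mathbb Q(d(Y))$. $\square$

*Proof of Theorem A.* Let $E\subset\mathbb R$ be the $\mathbb Q$-span of the numbers $d(S)$, for $S\in\mathcal C$ simple. It is a finite-dimensional $\mathbb Q$-subalgebra of $\mathbb R$, and hence a field.

Since $\mathcal C$ is not super-Tannakian, $F$ does not land in $\mathrm{sVec}$. So some $F(X)$ has a summand $L_r$ with $2\le r\le p-2$. Then $L_r$ is a summand of $F(X)\otimes\mathbf 1$, and $L_3$ is a summand of $F(X)\otimes L_r$. Applying Lemma 1 twice in $\mathrm{Ver}_p$, with $Y=F(X)$, gives
$$1+2\cos\frac{2\pi}{p}=\frac{d(L_3)}{d(L_r)}\cdot\frac{d(L_r)}{d(\mathbf 1)}\in\mathbb Q(d(X))\subset E .$$
Therefore
$$\operatorname{rank}\mathcal C\ \ge\ \dim_{\mathbb Q}E\ \ge\ \frac{p-1}{2}.\qquad\square$$

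## 4. Proof of Theorem B

To gain the factor of two, we need an object of $\mathcal C$ whose image under $F$ is a nonzero, purely odd super vector space.

**Lemma 2.** *Let $X\in\mathcal C$, and let $n$ be the multiplicity of $\Pi$ in $F(X)$. Then there is an object $Y\in\mathcal C$ with $F(Y)\cong\Pi^{\oplus n}$.*

*Proof.* Let $G=\mathfrak S_p$ be the symmetric group. For an object $U$ with a $G$-action, let $I(U)$ be the image of the natural map
$$U^G\to U\to U_G$$
from invariants to coinvariants. The construction $I$ commutes with direct sums and with exact linear functors.

Let $G$ act on $p$-th tensor powers by permuting the factors, *twisted by the sign character*. Put $Y=I(X^{\otimes p})$. Since $F$ is exact and symmetric, $F(Y)\cong I(F(X)^{\otimes p})$.

Write $F(X)=V_1\oplus\dots\oplus V_s$ with each $V_i$ simple. Then $F(X)^{\otimes p}$ is the direct sum of the objects $V_w=V_{w_1}\otimes\dots\otimes V_{w_p}$, indexed by words $w\in\{1,\dots,s\}^p$. The group $G$ permutes these summands. Let $U$ be the sum over the orbit of one word $w$. There are three cases.

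1. *The word $w$ is not constant.* Its stabilizer $H$ is a product of symmetric groups of degrees less than $p$, so $p$ divides $[G:H]$. The invariants $U^G$ are the image of $(V_w)^H$ under $\sum_{g\in G/H}g$. After projection to $U_G$, the $[G:H]$ terms of this sum are equal, so their sum is zero. Hence $I(U)=0$.

2. *The word is constant and $U=L_r^{\otimes p}$ with $r\le p-2$.* The element $\sum_{g\in\mathfrak S_{p-1}}g$ acts on $U$ as the antisymmetrizer of the first $p-1$ factors. This operator is zero, because it is already zero for the Jordan block, a vector space of dimension $r<p-1$. On $U^G$ the same element acts as $(p-1)!\ne0$. Hence $U^G=0$, and $I(U)=0$.

3. *The word is constant and $U=\Pi^{\otimes p}$.* The symmetry of $\Pi\otimes\Pi$ is $-1$, so the twisted action of $G$ is trivial. Hence $I(U)=\Pi^{\otimes p}\cong\Pi$.

Exactly $n$ orbits fall under case 3, so $F(Y)\cong\Pi^{\oplus n}$. $\square$

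*Proof of Theorem B.* Call two simple objects $S,T$ of $\mathcal C$ *equivalent* if $d(T)/d(S)\in\mathbb Q$. Choose one object from each class. Their Frobenius–Perron dimensions span the field $E$ of Section 3. Since $F$ does not land in $\mathrm{sVec}$, the argument there gives $\dim_{\mathbb Q}E\ge(p-1)/2$. So there are at least $(p-1)/2$ classes. It remains to show that each class contains two non-isomorphic simple objects.

By surjectivity and Lemma 2, there is $Y\in\mathcal C$ with $F(Y)\cong\Pi^{\oplus n}$ and $n\ge1$. Let $S$ be simple. Since $d(Y)=n$ is rational, Lemma 1 shows that every simple summand of $Y\otimes S$ is equivalent to $S$.

Suppose that $S$ is alone in its class. Then $Y\otimes S$ is a sum of copies of $S$, and applying $d$ shows that $Y\otimes S\cong S^{\oplus n}$. Applying $F$ gives
$$(\Pi\otimes F(S))^{\oplus n}\cong F(S)^{\oplus n}.$$
Comparing multiplicities of simple objects, we get $\Pi\otimes F(S)\cong F(S)$. Since $\dim\Pi=-1$, it follows that $-\dim S=\dim S$. As $p$ is odd, $\dim S=0$, which is impossible for a simple object.

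Hence $\operatorname{rank}\mathcal C\ge 2\cdot\frac{p-1}{2}=p-1$. $\square$

## 5. A remark on the original argument for Theorem B

This section is not needed for the proofs. It explains why we count simple objects instead of studying the image of the Grothendieck ring.

Put $M=\mathbb Q(\cos(2\pi/p))$, and identify $K(\mathrm{Ver}_p)\otimes\mathbb Q$ with $M\times M$ so that $\Pi=(1,-1)$. The argument in [Cz] aims to show that the image of $K(\mathcal C)\otimes\mathbb Q$ is all of $M\times M$. It reduces to excluding the subalgebras $M'\times M$ and $M\times M'$, where $M'$ is a proper subfield of $M$. The intended contradiction is that such a subalgebra is not spanned by classes of objects.

In our ordering of the factors, the computation in [Cz] concerns $M'\times M$. The other case is not symmetric to it, because $M\times M'$ *is* spanned by classes of objects. Indeed, $\rho=L_1+\dots+L_{p-1}$ satisfies $\Pi\rho=\rho$, so $\rho\in M\times 0$. If $y\in M\times M'$ is any integer combination of the $L_r$, then $y+N\rho$ is the class of an object for large $N$, and it still lies in $M\times M'$.

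So positivity in $K(\mathrm{Ver}_p)$ cannot exclude this case, and some further information about $\mathcal C$ is needed. In our proof it comes from Lemma 2 and from the nonvanishing of $\dim S$. We obtain the rank bound directly, and neither use nor claim surjectivity of the map on Grothendieck rings.
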